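\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PL}{\mathrm{PL}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\ML}{\mathrm{ML}}
\newcommand{\EML}{\mathrm{EML}}
\newcommand{\MDL}{\mathrm{MDL}}
\newcommand{\EMDL}{\mathrm{EMDL}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\NEXP}{\mathsf{NEXPTIME}}
\newcommand{\coNEXP}{\mathsf{coNEXPTIME}}
\newcommand{\PiTwo}{\mathsf{coNEXPTIME}^{\mathsf{NP}}}
\newcommand{\NNEXP}{\mathsf{2NEXPTIME}}
\newcommand{\coNNEXP}{\mathsf{co2NEXPTIME}}
\newcommand{\dep}[1]{\mathrm{dep}(#1)}
\newcommand{\cC}{\mathcal{C}}
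\newcommand{\K}{\mathrm{K}}
\newcommand{\smodels}{\models_{\mathrm{s}}}

\title{A dichotomy for validity in propositional\\ and modal dependence logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Validity is known to be $\NEXP$-complete for propositional, modal and extended modal dependence logic. We determine its complexity for every extension of these logics by efficiently checkable atoms that hold in the empty team. If all the atoms are downward closed, the problem remains $\NEXP$-complete. In every other case it is $\PiTwo$-complete for the propositional logic and $\coNNEXP$-complete for the modal logics. This settles the complexity of validity for propositional and modal independence logic. We also prove that validity for modal inclusion logic is $\coNEXP$-complete under lax semantics and $\coNNEXP$-complete under strict semantics. For these independence and inclusion logics, entailment has the same complexity as validity.
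\end{abstract}

\section{Introduction}

Many constraints on data concern a whole table and not its individual rows. In a table of measurements, one column may be a function of some others, two columns may vary independently, or every value in one column may be required to appear in another. It is natural to ask how hard it is to decide whether a statement built from such constraints is true of all tables.

Team semantics, which goes back to Hodges \cite{Hodges}, makes this question precise by evaluating formulae on sets of assignments or sets of worlds, called \emph{teams}. V\"a\"an\"anen based dependence logic \cite{Va07} and modal dependence logic $\MDL$ \cite{Va08} on it. The modality-free part of $\MDL$ is propositional dependence logic $\PD$. Allowing modal formulae inside dependence atoms gives the extended logic $\EMDL$ of Ebbing et al.\ \cite{EMDL}. The other two constraints above correspond to the independence atom $\perp$ of Gr\"adel and V\"a\"an\"anen \cite{GV} and the inclusion atom $\subseteq$ of Galliani \cite{Galliani}. Kontinen et al.\ \cite{KMSV} introduced modal independence logic, together with a notion of generalized atom that covers all three.

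These logics lack classical negation, so their validity problems cannot be read off from their satisfiability problems. Virtema \cite{Virtema} proved that validity is $\NEXP$-complete for $\PD$, and placed it between $\NEXP$ and $\NEXP^{\NP}$ for $\MDL$ and $\EMDL$. Hannula \cite{Hannula} closed the gap by showing that for all three logics validity is $\NEXP$-complete and entailment is $\PiTwo$-complete. Both works rely on downward closure, which fails for independence and inclusion atoms.

For those atoms less was known. Hannula et al.\ \cite{HKVV} showed that validity for propositional independence logic is $\NEXP$-hard and in $\PiTwo$. Hannula \cite{Hannula} obtained $\PiTwo$-hardness when quantifiers or modalities are added. Hella et al.\ \cite{HKMV} proved that validity for modal inclusion logic is $\coNEXP$-hard, under the standard (lax) semantics as well as under the strict semantics. The exact complexity of validity and entailment for modal independence and modal inclusion logic is posed as an open problem in \cite[Section 9]{Hannula}.

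In this article we extend the theorems of Virtema and Hannula to a dichotomy, and solve these problems. Let $\cC$ be any set of efficiently checkable atoms that hold in the empty team. If all atoms of $\cC$ are downward closed, then validity for $\PD(\cC)$, $\MDL(\cC)$ and $\EMDL(\cC)$ is $\NEXP$-complete. This half follows by the methods of \cite{Virtema,Hannula}. Our main contribution is the other half. As soon as one atom is not downward closed, validity is $\PiTwo$-complete for $\PD(\cC)$ (Theorem~\ref{thm:prop}) and $\coNNEXP$-complete for $\MDL(\cC)$ and $\EMDL(\cC)$ (Theorem~\ref{thm:modal}). The lower bounds need only two occurrences of that atom and, in the modal case, modal depth one. Modal inclusion logic has no dependence atoms and is treated separately (Theorem~\ref{thm:inc}). Table~\ref{tab} lists the consequences for the standard logics.

\begin{table}[t]
\centering\small
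\begin{tabular}{llll}
\toprule
Logic & Earlier lower bound for validity & Validity & Entailment\\
\midrule
$\PD$, $\MDL$, $\EMDL$ & $\NEXP$ \cite{Virtema} & $\NEXP$ \cite{Virtema,Hannula} & $\PiTwo$ \cite{Hannula}\\
$\PL(\perp)$ & $\NEXP$ \cite{HKVV} & $\PiTwo$ $*$ & $\PiTwo$ \cite{Hannula}\\
$\ML(\perp)$ & $\PiTwo$ \cite{Hannula} & $\coNNEXP$ $*$ & $\coNNEXP$ $*$\\
$\PL(\subseteq)$, lax & $\mathsf{coNP}$ \cite{HKVV} & $\mathsf{coNP}$ \cite{HKVV} & $\coNEXP$ $*$\\
$\ML(\subseteq)$, lax & $\coNEXP$ \cite{HKMV} & $\coNEXP$ $*$ & $\coNEXP$ $*$\\
$\ML(\subseteq)$, strict & $\coNEXP$ \cite{HKMV} & $\coNNEXP$ $*$ & $\coNNEXP$ $*$\\
\bottomrule
\end{tabular}
\caption{The last two columns state completeness. Entries marked $*$ are established here.}\label{tab}
\end{table}

Section~\ref{sec:prel} defines the logics, and Section~\ref{sec:problems} recalls the problems from which we reduce. Section~\ref{sec:prop} contains the construction that underlies both lower bounds of the dichotomy, followed by the propositional results. Section~\ref{sec:modal} deals with the modal logics.

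\section{Preliminaries}\label{sec:prel}

Hardness always refers to polynomial-time many-one reductions. The class $\NNEXP$ is nondeterministic time $2^{2^{n^{O(1)}}}$, and $\coNNEXP$ consists of the complements of its members.

\subsection{Propositional logics}

A \emph{propositional team} $X$ is a set of assignments from a finite set of proposition symbols to $\{0,1\}$. For a tuple $\vec p$ of symbols we put $X(\vec p)=\{s(\vec p)\mid s\in X\}$.

\begin{definition}[cf.\ \cite{KMSV}]
An \emph{atom} of arity $k\geq 1$ is a family $A$ of subsets of $\{0,1\}^k$ with $\emptyset\in A$. It is \emph{downward closed} if every subset of a member of $A$ is a member of $A$.
\end{definition}

Throughout, $\cC$ is a set of atoms that is \emph{efficiently checkable}. This means that its atoms have polynomial-time recognizable names, and that $S\in A$ can be decided, for $k$-ary $A\in\cC$ and $S\subseteq\{0,1\}^k$, in time polynomial in $2^k$ and the length of the name of $A$. Every finite set of atoms qualifies. The logic $\PL(\cC)$ has the grammar
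\[
\varphi::=p\mid\neg p\mid(\varphi\wedge\varphi)\mid(\varphi\vee\varphi)\mid A(p_1,\dots,p_k)\qquad(A\in\cC\text{ of arity }k).
\]
A team $X$ satisfies a literal if all its members do, and a conjunction if it satisfies both conjuncts. It satisfies $\varphi\vee\psi$ if $X=Y\cup Z$ for some $Y\models\varphi$ and $Z\models\psi$. It satisfies $A(\vec p)$ if $X(\vec p)\in A$.

The \emph{dependence}, \emph{independence} and \emph{inclusion} atoms form three efficiently checkable sets, denoted by $\mathrm{dep}$, $\perp$ and $\subseteq$:
\begin{align*}
X\models\dep{\vec p,q}&\iff \forall s,t\in X:\ s(\vec p)=t(\vec p)\text{ implies }s(q)=t(q),\\
X\models\vec q\perp_{\vec p}\vec r&\iff \forall s,t\in X:\ s(\vec p)=t(\vec p)\text{ implies }\exists u\in X:\ u(\vec p\vec q)=s(\vec p\vec q),\ u(\vec r)=t(\vec r),\\
X\models\vec p\subseteq\vec q&\iff X(\vec p)\subseteq X(\vec q).
\end{align*}
In particular, $\dep{q}$ says that $q$ is constant. We write $\PD(\cC)$ for $\PL(\mathrm{dep}\cup\cC)$, and omit $\cC$ when it is empty.

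In formulae without atoms we use $\neg$, $\to$ and $\leftrightarrow$ freely, with the understanding that the result is put in negation normal form. We also use the evident abbreviations $\vec p=\vec q$, $\vec p=a$ and $\vec p\in S$, for a bit string $a$ and a set $S$ of bit strings. The empty disjunction is $p\wedge\neg p$.

\subsection{Modal logics}

Adding $\Diamond\varphi$ and $\Box\varphi$ to the grammar of $\PL(\cC)$ gives $\ML(\cC)$. In $\EML(\cC)$ the arguments of atoms may be arbitrary $\ML$-formulae. We put $\MDL(\cC)=\ML(\mathrm{dep}\cup\cC)$ and $\EMDL(\cC)=\EML(\mathrm{dep}\cup\cC)$.

A \emph{team} of a Kripke model $\K=(W,R,V)$ is a set $T\subseteq W$, and $R[T]$ is the set of all successors of members of $T$. For a tuple $\vec\beta$ of $\ML$-formulae, $w(\vec\beta)$ is the tuple of their ordinary truth values at $w$, and $T(\vec\beta)=\{w(\vec\beta)\mid w\in T\}$.

\begin{definition}
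The relation $\K,T\models\varphi$ of \emph{lax semantics} is defined as above for literals, $\wedge$ and $\vee$, and otherwise by
\begin{align*}
\K,T\models A(\vec\beta)&\iff T(\vec\beta)\in A,\\
\K,T\models\Box\varphi&\iff \K,R[T]\models\varphi,\\
\K,T\models\Diamond\varphi&\iff \K,T'\models\varphi\text{ for some $T'\subseteq R[T]$ containing a successor of each $w\in T$}.
\end{align*}
The relation $\smodels$ of \emph{strict semantics} differs in two clauses. The two teams witnessing a disjunction must be disjoint. The team witnessing a diamond must be $f(T)$, for a function $f$ that maps each $w\in T$ to one of its successors.
\end{definition}

Lax semantics is meant unless we say otherwise. A propositional team can be viewed as a team of a Kripke model with $R=\emptyset$. The following facts are standard, and each is proved by a direct induction on $\varphi$.

\begin{proposition}\label{prop:basic}
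Let $\varphi\in\EML(\cC)$.
\begin{enumerate}
\item The empty team satisfies $\varphi$ in both semantics, and $\K,T\smodels\varphi$ implies $\K,T\models\varphi$.
\item (Flatness) If $\varphi\in\ML$, then $\K,T\models\varphi$ iff $\varphi$ is true at every $w\in T$.
\item (Downward closure) If all atoms in $\varphi$ are downward closed, then the two semantics agree on $\varphi$, and $\varphi$ is preserved under passing to subteams.
\item Whether $\K,T\models\varphi$ does not change if $\K$ is replaced by a disjoint union $\K\uplus\K'$.
\item If $\varphi\in\PL(\cC)$, then $\K,T\models\varphi$ iff the set of assignments realized in $T$ satisfies $\varphi$.
\end{enumerate}
\end{proposition}

The next lemma isolates the idea of Virtema's hardness proof for $\PD$: a disjunction of dependence atoms quantifies over Boolean functions.

\begin{lemma}[cf.\ \cite{Virtema}]\label{lem:guess}
Let $\chi\in\ML$. Then $\K,T\models\chi\vee\bigvee_{i\leq k}\dep{\vec p_i,z_i}$ iff there are Boolean functions $f_1,\dots,f_k$ such that $\chi$ is true at every $w\in T$ with $w(z_i)=f_i(w(\vec p_i))$ for all $i\leq k$.
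\end{lemma}
\begin{proof}
As there are only two truth values, a team satisfies $\dep{\vec p_i,z_i}$ iff there is a function $f_i$ with $w(z_i)\neq f_i(w(\vec p_i))$ for all its members $w$. The claim now follows from the flatness of $\chi$.
\end{proof}

\section{Dependency quantified formulae and tilings}\label{sec:problems}

An instance of \emph{$\Pi_2$-ADQBF} consists of a $\PL$-formula $\chi$ over distinct symbols $p_1,\dots,p_n,z_1,\dots,z_k$, subtuples $\vec p_1,\dots,\vec p_k$ of $\vec p=(p_1,\dots,p_n)$, and a number $l\leq k$. Functions $f_i\colon\{0,1\}^{|\vec p_i|}\to\{0,1\}$, $i\leq k$, form a \emph{solution} if $\chi$ is true under every assignment $s$ with $s(z_i)=f_i(s(\vec p_i))$ for all $i$. The instance is \emph{true} if every choice of $f_1,\dots,f_l$ extends to a solution. The instances with $l=0$ are the \emph{dependency quantified Boolean formulae} (DQBF).

\begin{theorem}[\cite{PRA}, \cite{HKLV}]\label{thm:adqbf}
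Truth is $\NEXP$-complete for DQBF and $\PiTwo$-complete for $\Pi_2$-ADQBF.
\end{theorem}

Let $\Delta=\{(0,0),(1,0),(0,1)\}$. A \emph{tiling instance} consists of a finite set $D$ of tiles, a tile $d_0\in D$, relations $H_{(1,0)},H_{(0,1)}\subseteq D^2$, and a number $n\geq 1$ in unary. We let $H_{(0,0)}$ be the identity relation on $D$, and put $N=2^n$ and $M=2^N$. A \emph{tiling} is a map $\tau\colon\mathbb Z_M^2\to D$ such that $\tau(0,0)=d_0$ and $(\tau(a),\tau(a+\delta))\in H_\delta$ for all $a\in\mathbb Z_M^2$ and $\delta\in\Delta$.

\begin{theorem}[{see \cite[Theorem 6.1.2]{BGG}}]\label{thm:tiling}
It is $\NNEXP$-hard to decide whether a tiling instance has a tiling.
\end{theorem}

The cited theorem simulates a nondeterministic machine on any torus that is large enough for its running time. It represents the input by prescribing tiles $d_0,\dots,d_{j-1}$ at the cells $(0,0),\dots,(j-1,0)$. To obtain the form above, use the tiles $(d,i)$ with $0\leq i\leq j$, where $d=d_i$ if $i<j$. Require in addition that a tile with index $i<j$ has a right neighbour with index $i+1$, and put $(d_0,0)$ at the origin.

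\section{Complexity of extensions of propositional dependence logic}\label{sec:prop}

\subsection{Validity, entailment and restricted validity}

A formula is \emph{valid} if every team satisfies it, and $\psi$ \emph{entails} $\varphi$ if every team that satisfies $\psi$ satisfies $\varphi$. Here we quantify over propositional teams or over teams of Kripke models, as appropriate. Validity is a special case of entailment. Finite sets of premises can be replaced by their conjunctions.

Our lower bounds pass through an intermediate problem. Fix a proposition symbol $y$.

\begin{definition}
Let $\varphi,\theta\in\MDL$. A \emph{$\theta$-pair} in a model $\K$ is a team $\{w_0,w_1\}$ that satisfies $\theta$ and has $w_0(y)=0$ and $w_1(y)=1$. A team is \emph{$\theta$-free} if it includes no $\theta$-pair. We call $\varphi$ \emph{$\theta$-valid} if every $\theta$-free team of every model satisfies $\varphi$.
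\end{definition}

Thus $\theta$-validity says that each team satisfies $\varphi$ or includes a $\theta$-pair. This would be easy to express with classical disjunction and a nonemptiness atom; compare the definitions of negated atoms by L\"uck and Vilander \cite{LV}. We have neither. Nevertheless, for the purposes of validity, any failure of downward closure can take their place.

\begin{lemma}\label{lem:main}
Let $A$ be a fixed atom that is not downward closed. From $\varphi,\theta\in\MDL$ one can compute in polynomial time a formula $G\in\MDL(\{A\})$ such that
\begin{enumerate}
\item if $\varphi$ is $\theta$-valid, then $G$ is valid in both semantics;
\item if $\varphi$ is not $\theta$-valid, then $G$ is valid in neither semantics.
\end{enumerate}
The atom $A$ occurs twice in $G$, and the modal depth of $G$ is the maximum of those of $\varphi$ and $\theta$.
\end{lemma}
\begin{proof}
Let $k$ be the arity of $A$. Among the sets that are not in $A$ but have a superset in $A$, let $B$ be minimal. Let $C$ be a minimal set with $B\cup C\in A$. Then $B$ and $C$ are disjoint and nonempty, and
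\begin{itemize}
\item[(A1)] every proper subset of $B$ is in $A$;
\item[(A2)] if $B\subseteq S\subseteq B\cup C$, then $S\in A$ iff $S=B\cup C$.
\end{itemize}
For example, for $p\perp q$ one can take $B=\{01,10\}$ and $C=\{00,11\}$. For $p\subseteq q$ one can take $B=\{10\}$ and $C=\{11\}$.

Let $r$, $e$ and $\vec q=(q_1,\dots,q_k)$ be fresh symbols. Let $\mu$ be the disjunction of $|C|-1$ copies of $\bigwedge_{j\leq k}\dep{q_j}$. As in \cite{YV}, a team satisfies $\mu$ iff $\vec q$ takes fewer than $|C|$ values in it. For $i,b\in\{0,1\}$ define
\begin{align*}
\gamma&:=(\neg r\wedge\vec q\in B)\vee(r\wedge\vec q\in C),\\
\eta_i&:=r\wedge e=i\wedge(\mu\vee\varphi),\\
\zeta_b&:=(r\wedge y\neq b)\vee\big((\neg r\vee y=b)\wedge A(\vec q)\big),\\
\zeta&:=\zeta_0\wedge\zeta_1\wedge\Big(\neg r\vee\big(\dep{e}\wedge\bigvee_{c\in C}(\vec q=c\wedge\theta)\big)\Big),\\
G&:=\neg\gamma\vee\dep{r}\vee\eta_0\vee\eta_1\vee\zeta.
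\end{align*}
In a given team, call the worlds satisfying $\gamma\wedge\neg r$ \emph{anchors}, and let $Q$ be the set of anchors. For $i\in\{0,1\}$ and $c\in C$, the \emph{block} $U_{i,c}$ consists of the worlds satisfying $r\wedge e=i\wedge\vec q=c$. The anchors and the blocks partition the worlds that satisfy $\gamma$. The idea is that $\dep{r}$ can take the blocks only if $\zeta$ takes all anchors, and that $\zeta$ needs $\theta$-pairs to do so when $Q(\vec q)=B$.

\smallskip
(1) Assume that $\varphi$ is $\theta$-valid, and let $T$ be any team. We distribute $T$ among the disjuncts of $G$. All splits will be disjoint, and disjuncts that are not mentioned receive the empty team. The worlds falsifying $\gamma$ go to $\neg\gamma$. At least one of the following cases applies.

\emph{Case 1: $Q(\vec q)\neq B$.} Give $Q$ to $\zeta$ and all blocks to $\dep{r}$. By (A1), $Q$ satisfies $\neg r\wedge A(\vec q)$, and hence it satisfies $\zeta$.

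\emph{Case 2: $Q(\vec q)=B$, and for some $i$ every block $U_{i,c}$ includes a $\theta$-pair $P_c$.} Give $Q\cup\bigcup_{c}P_c$ to $\zeta$, and the remaining worlds of the blocks to $\dep{r}$. The last conjunct of $\zeta$ is witnessed by the split into $Q$ and the pairs $P_c$. In $\zeta_b$, give the right disjunct the anchors and, from each $P_c$, the world with $y=b$. On this team $\vec q$ takes exactly the values in $B\cup C$, so $A(\vec q)$ holds. The other worlds satisfy the left disjunct.

\emph{Case 3: for each $i$ some block $U_{i,c_i}$ is $\theta$-free.} Give $Q$ to $\dep{r}$ and $\bigcup_c U_{i,c}$ to $\eta_i$. The block $U_{i,c_i}$ satisfies $\varphi$ by assumption, and the union of the other blocks $U_{i,c}$ satisfies $\mu$.

The two semantics agree on $\varphi$, $\theta$ and $\mu$. Hence $T$ satisfies $G$ strictly, and so also in lax semantics.

\smallskip
(2) Let $T$ be a $\theta$-free team of $\K$ with $\K,T\not\models\varphi$. Take disjoint copies of $\K$, one for each $(i,c)\in\{0,1\}\times C$, and make $r\wedge e=i\wedge\vec q=c$ true throughout the copy $(i,c)$. For each $a\in B$ add an isolated world satisfying $\neg r\wedge\vec q=a$. Let $T'$ consist of these isolated worlds and all copies of $T$. Then $T'$ satisfies $\gamma$, we have $Q(\vec q)=B$, and each block is $\theta$-free and falsifies $\varphi$.

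Suppose that $T'$ satisfies $G$ in lax semantics. Then $T'=Y\cup Y_0\cup Y_1\cup Z$, where $Y\models\dep{r}$, $Y_0\models\eta_0$, $Y_1\models\eta_1$ and $Z\models\zeta$. By the last conjunct of $\zeta$ and downward closure, there is an $i$ such that $Z$ meets no block $U_{1-i,c}$, and $Z\cap U_{i,c}\models\theta$ for all $c\in C$.

We claim that $Q\not\subseteq Z$. Otherwise fix $c\in C$. For each $b$, the team given to the right disjunct of $\zeta_b$ includes $Q$. By (A2) it contains a world with $\vec q=c$. This world lies in $Z\cap U_{i,c}$ and satisfies $y=b$. By downward closure the worlds found for $b=0$ and $b=1$ form a $\theta$-pair in $U_{i,c}$, which is impossible.

So some anchor lies outside $Z$. It is not in $Y_0\cup Y_1$, which satisfies $r$, and hence it is in $Y$. Since $Y\models\dep{r}$, the team $Y$ meets no block. Therefore all $|C|$ blocks $U_{1-i,c}$ are included in $Y_{1-i}$, which satisfies $\mu\vee\varphi$. The part satisfying $\mu$ is disjoint from one of these blocks. That block is included in the part satisfying $\varphi$, so it satisfies $\varphi$, a contradiction. Thus $T'$ falsifies $G$ in lax semantics, and so also in strict semantics.
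\end{proof}

If $\varphi,\theta\in\PD$, then $G\in\PD(\{A\})$. In this case, by Proposition~\ref{prop:basic}(5), the lemma holds also when validity and $\theta$-validity are taken over propositional teams.

\subsection{The validity problem for the propositional logics}

We begin with the upper bounds. The arguments are those of \cite{Virtema} and \cite{HKVV}.

\begin{lemma}\label{lem:propupper}
In both semantics, entailment for $\PL(\cC)$ is in $\PiTwo$. If all atoms of $\cC$ are downward closed, then validity for $\PL(\cC)$ is in $\NEXP$.
\end{lemma}
\begin{proof}
Let $m$ be the length of the input. A team over its symbols has at most $2^m$ members. Satisfaction can be verified in nondeterministic time polynomial in $2^m$, by guessing the splits and checking the literals and atoms. To refute that $\psi$ entails $\varphi$, guess a team and ask an $\NP$ oracle whether it satisfies $\psi$ and whether it satisfies $\varphi$, padding the queries to length at least $2^m$. A downward closed formula is valid iff the team of all assignments satisfies it.
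\end{proof}

The next lemma adapts Hannula's lower bound for entailment in $\PD$ \cite{Hannula}, so that the premise is a single dependence atom.

\begin{lemma}\label{lem:prophard}
Given $\varphi,\theta\in\PD$, it is $\PiTwo$-hard to decide whether $\varphi$ is $\theta$-valid.
\end{lemma}
\begin{proof}
Consider an instance of $\Pi_2$-ADQBF, with the notation of Section~\ref{sec:problems}, in which $y$ does not occur. Let $\vec x$ be a tuple of $l+n$ fresh symbols. For $i\leq l$ and $a\in\{0,1\}^{|\vec p_i|}$, let $\mathrm{code}_i(a)\in\{0,1\}^{l+n}$ be the $i$th unit vector of length $l$, followed by $a$, followed by zeros. Put
\begin{align*}
\chi'&:=\chi\wedge\bigwedge_{i\leq l}\big(\vec x=\mathrm{code}_i(\vec p_i)\to(z_i\leftrightarrow y)\big),\\
\varphi&:=\chi'\vee\bigvee_{i\leq k}\dep{\vec p_i,z_i},\qquad\qquad
\theta:=\bigwedge_{j\leq l+n}\dep{x_j}.
\end{align*}
For $h\colon\{0,1\}^{l+n}\to\{0,1\}$, let $X_h$ be the team of all assignments $s$ with $s(y)=h(s(\vec x))$. The $\theta$-free teams are exactly the subteams of the teams $X_h$. Hence $\varphi$ is $\theta$-valid iff $X_h\models\varphi$ for all $h$.

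Given $h$ and $f_1,\dots,f_k$, any values for $\vec p$ and $\vec x$ extend to a unique $s\in X_h$ with $s(z_i)=f_i(s(\vec p_i))$ for all $i$. All these assignments satisfy $\chi'$ iff $f_1,\dots,f_k$ is a solution and $f_i=h\circ\mathrm{code}_i$ for $i\leq l$. By Lemma~\ref{lem:guess}, $X_h\models\varphi$ iff $h\circ\mathrm{code}_1,\dots,h\circ\mathrm{code}_l$ extends to a solution. The maps $\mathrm{code}_i$ are injective and have disjoint ranges, so every choice of $f_1,\dots,f_l$ arises from some $h$. Thus $\varphi$ is $\theta$-valid iff the instance is true, and Theorem~\ref{thm:adqbf} applies.
\end{proof}

Validity for $\PD$ is $\NEXP$-hard \cite{Virtema}. Together with Lemmas~\ref{lem:main}, \ref{lem:propupper} and~\ref{lem:prophard}, this gives the propositional dichotomy.

\begin{theorem}\label{thm:prop}
The following hold in both semantics.
\begin{enumerate}
\item If all atoms of $\cC$ are downward closed, then validity for $\PD(\cC)$ is $\NEXP$-complete.
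\item Otherwise validity and entailment for $\PD(\cC)$ are $\PiTwo$-complete.
\end{enumerate}
\end{theorem}

Since $\dep{\vec p,q}$ is equivalent to $q\perp_{\vec p}q$, we obtain the following.

\begin{corollary}
Validity for propositional independence logic $\PL(\perp)$ is $\PiTwo$-complete.
\end{corollary}

\section{The validity problem for the modal logics}\label{sec:modal}

For dependence logic, adding modalities leaves the complexity of validity unchanged \cite{Hannula}. We show that without downward closure one layer of modalities raises it to $\coNNEXP$, and that further layers raise it no more.

\subsection{The lower bound}

We let the successors of a world spell out a number with exponentially many bits. Sets of successors also serve as numbers in L\"uck's lower bounds for modal logic with classical negation \cite{Luck}. In our reduction, $\varphi$ says that some cell of the torus is missing from the team, and a $\theta$-pair is a violation of the tiling rules.

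\begin{lemma}\label{lem:modalhard}
Given $\varphi,\theta\in\MDL$ of modal depth one, it is $\coNNEXP$-hard to decide whether $\varphi$ is $\theta$-valid.
\end{lemma}
\begin{proof}
Given a tiling instance, we construct $\varphi$ and $\theta$ such that a tiling exists iff some $\theta$-free team falsifies $\varphi$. The claim then follows from Theorem~\ref{thm:tiling}.

Identify the tiles with bit strings of a common length, and read bit strings as numbers where convenient. For a cell $a=(a_1,a_2)\in\mathbb Z_M^2$ and $i<N$, let $a_j[i]$ be the $i$th bit of $a_j$, counted from the least significant one. Cells thus correspond bijectively to pairs of functions $\{0,1\}^n\to\{0,1\}$. Below, $b$ ranges over $\{0,1\}$ and $j$ over $\{1,2\}$.

\smallskip
\emph{The formula $\varphi$.} We use a tuple $\vec x$ of $n$ symbols for a bit position, symbols $z_1,z_2$ for two bits, and a tuple $\vec t$ for a tile. Put
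\begin{align*}
\omega&:=\bigvee_{b}\bigvee_{d\in D}\big(y=b\wedge\Box(y=b\wedge\vec t=d)\big)\ \wedge\ \big(\Box(\vec t=d_0)\vee\Diamond(z_1\vee z_2)\big),\\
\varphi&:=\neg\omega\vee\dep{y}\vee\Diamond\big(\dep{\vec x,z_1}\vee\dep{\vec x,z_2}\big).
\end{align*}
A world $v$ \emph{agrees with} a cell $a$ if $v(z_j)=a_j[v(\vec x)]$ for both $j$. A world $w$ \emph{represents} $(b,a)$ if it satisfies $\omega\wedge y=b$ and all its successors agree with $a$.

By Lemma~\ref{lem:guess}, applied with an unsatisfiable $\chi$, a team satisfies the last disjunct of $\varphi$ iff there is a cell $a$ such that each member has a successor that does not agree with $a$. A team satisfies $\dep{y}$ iff there is a $b$ such that no member has $y=b$. Consequently
\begin{equation}\label{eq:rep}
\K,T\not\models\varphi\iff\text{every pair $(b,a)$ is represented by some world of $T$.}
\end{equation}

\emph{The formula $\theta$.} For bits $\varepsilon,u,u'$ and numbers $c<2N$ and $i<N$, let $\mathrm{step}(\varepsilon,c,i,u,u')$ be the following condition:
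\[
(u,u')=(1,0)\ \text{ if $\varepsilon=1$ and $i<c$};\qquad
(u,u')=(0,1)\ \text{ if $\varepsilon=1$ and $i=c$};\qquad
u=u'\ \text{ otherwise}.
\]
It is expressed by a $\PL$-formula of size polynomial in $n$. For $g,g'\in\mathbb Z_M$ we have
\begin{equation}\label{eq:step}
g'=g+\varepsilon\iff\text{there is $c<2N$ such that $\mathrm{step}(\varepsilon,c,i,g[i],g'[i])$ holds for all $i<N$.}
\end{equation}
Here the values $c\geq N$ account for the step from $M-1$ to $0$.

Take new symbols $u^b_j$ and $e_j$, tuples $\vec c_j$ of $n+1$ new symbols, and new tuples $\vec t^{\,0},\vec t^{\,1}$ for tiles. Let $\chi$ be the conjunction of
\begin{itemize}
\item[(i)] $\bigvee_{\delta\in\Delta}\big((e_1,e_2)=\delta\wedge(\vec t^{\,0},\vec t^{\,1})\in D^2\setminus H_\delta\big)$,
\item[(ii)] $\bigwedge_j\mathrm{step}(e_j,\vec c_j,\vec x,u^0_j,u^1_j)$,
\item[(iii)] $\bigwedge_b\big(y=b\to(\vec t=\vec t^{\,b}\wedge z_1=u^b_1\wedge z_2=u^b_2)\big)$.
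\end{itemize}
Let $P$ be the set of symbols in $e_1,e_2,\vec c_1,\vec c_2,\vec t^{\,0},\vec t^{\,1}$, and put
\[
\theta:=\Box\Big(\chi\vee\bigvee_{b,j}\dep{\vec x,u^b_j}\vee\bigvee_{p\in P}\dep{p}\Big).
\]
A \emph{guess} consists of two cells $a^0,a^1$ and a truth value for each symbol of $P$. A world $v$ \emph{follows} the guess if it gives the symbols of $P$ these values and $v(u^b_j)=a^b_j[v(\vec x)]$ for all $b,j$. By Lemma~\ref{lem:guess}, a team $T$ satisfies $\theta$ iff there is a guess such that every world of $R[T]$ that follows it satisfies $\chi$. Both $\varphi$ and $\theta$ have modal depth one and are computable in polynomial time.

\smallskip
\emph{From a team to a tiling.} Let $T$ be $\theta$-free and $\K,T\not\models\varphi$. By \eqref{eq:rep} we can choose a world $w_{b,a}\in T$ representing each $(b,a)$. As $w_{b,a}$ satisfies $\omega$, there is a tile $\tau_b(a)$ such that all its successors satisfy $y=b\wedge\vec t=\tau_b(a)$. If $a=(0,0)$, then $\Diamond(z_1\vee z_2)$ is false at $w_{b,a}$, so we can and do take $\tau_b(0,0)=d_0$.

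Suppose that $(\tau_0(a),\tau_1(a+\delta))\notin H_\delta$ for some cell $a$ and some $\delta\in\Delta$. Consider the guess with $a^0=a$, $a^1=a+\delta$, $(e_1,e_2)=\delta$ and $\vec t^{\,b}=\tau_b(a^b)$, and with $\vec c_1,\vec c_2$ given by \eqref{eq:step}. Every world that follows this guess satisfies (i) and (ii). If it is a successor of $w_{0,a}$ or of $w_{1,a+\delta}$, it also satisfies (iii). So $\{w_{0,a},w_{1,a+\delta}\}$ is a $\theta$-pair, a contradiction.

Hence $(\tau_0(a),\tau_1(a+\delta))\in H_\delta$ for all $a$ and $\delta$. The case $\delta=(0,0)$ gives $\tau_0=\tau_1$, and this map is a tiling.

\smallskip
\emph{From a tiling to a team.} Let $\tau$ be a tiling. Let $T$ consist of one world $w_{b,a}$ with $y=b$ for each pair $(b,a)$. Give $w_{b,a}$ one successor for \emph{every} assignment to all our symbols that satisfies $y=b\wedge\vec t=\tau(a)$ and agrees with $a$. If $a\neq(0,0)$, some successor satisfies $z_1\vee z_2$. Hence $w_{b,a}$ satisfies $\omega$ and represents $(b,a)$, and $T$ falsifies $\varphi$ by \eqref{eq:rep}.

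Suppose that $\{w_{0,a},w_{1,a'}\}$ satisfies $\theta$, and fix a guess that witnesses this. For every $i<N$, each of the two worlds has a successor that follows the guess and has $\vec x=i$. All these successors satisfy $\chi$. By (iii), the guess has $a^0=a$, $a^1=a'$, $\vec t^{\,0}=\tau(a)$ and $\vec t^{\,1}=\tau(a')$. Let $\delta$ be the guessed value of $(e_1,e_2)$. By (ii) and \eqref{eq:step}, $a'=a+\delta$. By (i), $\delta\in\Delta$ and $(\tau(a),\tau(a+\delta))\notin H_\delta$, which contradicts the choice of $\tau$. Thus $T$ is $\theta$-free.
\end{proof}

\subsection{The upper bounds}

Upper bounds for modal dependence logic are obtained by replacing each atom with an $\ML$-formula that describes its values \cite{Sevenster,Virtema,Hannula}. Without downward closure we must also ensure that each of these values is attained. We do so with plays of the evaluation game (cf.\ \cite{Gradel}). The point is that the number of plays needed does not depend on the model.

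Fix $\varphi\in\EML(\cC)$ of length at most $m$. By its \emph{nodes} we mean the occurrences of subformulae that are not inside the arguments of an atom. If a node $\alpha=A(\vec\beta)$ is an atom, we write $w(\alpha)$ for $w(\vec\beta)$.

A \emph{profile} $\sigma$ assigns a set $\sigma(\alpha)\subseteq\{0,1\}^{|\vec\beta|}$ to each such node. It is \emph{admissible} if always $\sigma(\alpha)\in A$. For a node $\xi$, let $\xi^\sigma\in\ML$ result from $\xi$ by replacing each $\alpha=A(\vec\beta)$ with $\bigvee_{a\in\sigma(\alpha)}\vec\beta=a$. Here $\vec\beta=a$ is the conjunction of the formulae $\beta_i$ with $a_i=1$ and the formulae $\neg\beta_i$ with $a_i=0$. There are at most $2^m$ pairs $(\alpha,a)$ with $a\in\{0,1\}^{|\vec\beta|}$. Hence there are at most $2^{2^m}$ profiles. Each $\varphi^\sigma$ has length $2^{O(m)}$.

Let $T$ be a team of $\K$. A \emph{position} is a pair $(\xi,w)$ of a node and a world. The \emph{moves} lead from $(\xi_1\wedge\xi_2,w)$ and from $(\xi_1\vee\xi_2,w)$ to $(\xi_1,w)$ and to $(\xi_2,w)$, and from $(\Box\xi,w)$ and from $(\Diamond\xi,w)$ to each $(\xi,v)$ with $wRv$. Positions whose node is a disjunction or a diamond are \emph{choice positions}. A position $(\xi,w)$ is \emph{$\sigma$-safe} if $\xi^\sigma$ is true at $w$.

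A \emph{$\sigma$-path} of $\K,T$ is a sequence of $\sigma$-safe positions, linked by moves, from some $(\varphi,w)$ with $w\in T$ to some $(\alpha,v)$ with $\alpha$ an atom. The path \emph{realizes} the pair $(\alpha,v(\alpha))$. Note that $v(\alpha)\in\sigma(\alpha)$ by safety.

\begin{definition}
A \emph{certificate} for $\varphi$ in $\K,T$ is an admissible profile $\sigma$ with $\K,T\models\varphi^\sigma$, together with a set $\Pi$ consisting of one $\sigma$-path realizing $(\alpha,a)$ for each atom $\alpha$ and each $a\in\sigma(\alpha)$. It is \emph{strict} if any two paths of $\Pi$ through the same choice position leave it by the same move.
\end{definition}

The paths of a certificate have at most $m2^m$ positions in total.

\begin{lemma}\label{lem:cert}
$\K,T\models\varphi$ iff $\varphi$ has a certificate in $\K,T$, and $\K,T\smodels\varphi$ iff it has a strict certificate.
\end{lemma}
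\begin{proof}
Unfolding the semantics, $T$ satisfies $\varphi$ iff there are teams $T_\xi$, one for each node, with the following properties. First, $T_\varphi=T$. Second, the teams of a node and of its children are related as in the semantic clause for that node. Third, each literal and each atom holds in its team.

Given such teams, put $\sigma(\alpha)=\{w(\alpha)\mid w\in T_\alpha\}$. This profile is admissible. Call $(\xi,w)$ \emph{active} if $w\in T_\xi$. By induction from the leaves, every active position is $\sigma$-safe. In particular $\K,T\models\varphi^\sigma$. Keep only the moves between active positions. In strict semantics keep, at a diamond, only the move prescribed by the witnessing function. Every active position whose node is not $\varphi$ is the target of a kept move. For $a\in\sigma(\alpha)$, pick $v\in T_\alpha$ with $v(\alpha)=a$ and follow kept moves backwards from $(\alpha,v)$. This gives a $\sigma$-path realizing $(\alpha,a)$. In strict semantics exactly one kept move leaves each active choice position, so the resulting certificate is strict.

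Conversely, let $(\sigma,\Pi)$ be a certificate. At each safe choice position select the moves used there by $\Pi$. If there are none, select one move to a safe position; such a move exists by safety. At all other safe positions select all moves; these lead to safe positions. Let $T_\xi$ be the set of worlds $w$ such that $(\xi,w)$ is reachable from $\{\varphi\}\times T$ by selected moves. The starting positions are safe, and hence so are all reachable ones. Thus the teams $T_\xi$ obey the clauses for the connectives and modalities, and the literals hold.

The set $\{w(\alpha)\mid w\in T_\alpha\}$ is included in $\sigma(\alpha)$ by safety. It includes $\sigma(\alpha)$ because all moves of $\Pi$ are selected. So the atoms hold by admissibility. If the certificate is strict, exactly one move is selected at each safe choice position, and the teams obey the strict clauses.
\end{proof}

For downward closed atoms the paths can be ignored, and Hannula's bound for $\EMDL$ \cite{Hannula} carries over. We include a proof.

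\begin{lemma}\label{lem:dc}
If all atoms of $\cC$ are downward closed, then validity for $\EML(\cC)$ is in $\NEXP$.
\end{lemma}
\begin{proof}
For admissible $\sigma$, each $\alpha^\sigma$ entails $\alpha$, and hence $\varphi^\sigma$ entails $\varphi$. So $\varphi$ is valid if some such $\varphi^\sigma$ is valid. If none is, choose a pointed countermodel for each and take their disjoint union. The team of the distinguished points falsifies $\varphi$ by Lemma~\ref{lem:cert}.

It therefore suffices to guess an admissible $\sigma$ and to test $\varphi^\sigma$ for validity. At most $2m$ distinct subformulae of $\varphi^\sigma$ are proposition symbols or begin with a modality. So the usual elimination of types (see \cite[Chapter 6]{BRV}) takes time $2^{O(m)}$, as follows. A type is a truth assignment to these subformulae, and it determines the value of every subformula. A type $t'$ may follow $t$ if it makes $\beta$ true whenever $t$ makes $\Box\beta$ true, and makes $\beta$ false whenever $t$ makes $\Diamond\beta$ false. Repeatedly delete any type in which a true $\Diamond\beta$ or a false $\Box\beta$ has no witness among the remaining types that may follow it. Exactly the satisfiable types survive.
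\end{proof}

In general we shrink countermodels by selecting witnesses. From now on $\psi$ and $\varphi$ are $\EML(\cC)$-formulae of total length $m$. Call a model \emph{shallow} if it has no $R$-path with more than $m$ edges.

If $\psi$ does not entail $\varphi$, then there is a shallow countermodel. Indeed, replace $W$ by $W\times\{0,\dots,m\}$ with the inherited valuation, and draw an edge from $(w,i)$ to $(v,i+1)$ whenever $wRv$ and $i<m$. By induction, in either semantics, the teams $T$ and $T\times\{i\}$ satisfy the same formulae of modal depth at most $m-i$, where modalities inside atoms are counted.

\begin{lemma}\label{lem:small}
Fix either semantics. Let $T$ be a nonempty team of a shallow model $\K$ that satisfies $\psi$, and let $\Sigma$ be a nonempty set of profiles for $\varphi$. Then $\K$ has a submodel $\K'$, with a domain $W'$ of size at most $(|\Sigma|\,2^m)^{O(m)}$, such that the following hold for $T'=T\cap W'$ and all $\sigma\in\Sigma$:
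\begin{itemize}
\item[(a)] $\K',T'$ satisfies $\psi$;
\item[(b)] every $\sigma$-path of $\K',T'$ is a $\sigma$-path of $\K,T$, and realizes the same pair there;
\item[(c)] if $\K',T'\models\varphi^\sigma$, then $\K,T\models\varphi^\sigma$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix a certificate $(\rho,\Pi)$ for $\psi$ in $\K,T$, strict if the semantics is strict. Let $\Gamma$ be the set of all subformulae of $\psi^\rho$, of the formulae $\varphi^\sigma$ with $\sigma\in\Sigma$, and of the arguments of the atoms in $\psi$ and $\varphi$. Let $U$ consist of one world of $T$, the worlds on the paths of $\Pi$, and, for each $\sigma\in\Sigma$, one world of $T$ falsifying $\varphi^\sigma$ if there is any. Both $\Gamma$ and $U$ have at most $|\Sigma|\,2^{O(m)}$ elements.

For each world $w$, choose a successor satisfying $\beta$ for each $\Diamond\beta\in\Gamma$ that is true at $w$, and a successor falsifying $\beta$ for each $\Box\beta\in\Gamma$ that is false at $w$. Let $W'$ be the closure of $U$ under the chosen successors, and let $\K'$ be the submodel induced by $W'$. As $\K$ is shallow, $|W'|\leq|U|\,(|\Gamma|+1)^m$.

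By induction on formulae, each member of $\Gamma$ has the same truth value in $\K'$ and in $\K$ at every world of $W'$. This gives (b) and, by the choice of $U$, also (c). It shows as well that $(\rho,\Pi)$ is a certificate for $\psi$ in $\K',T'$, which gives (a).
\end{proof}

\begin{lemma}\label{lem:modalupper}
In both semantics, entailment for $\EML(\cC)$ is in $\coNNEXP$.
\end{lemma}
\begin{proof}
Let $\K$ be shallow, and let $T$ satisfy $\psi$ but not $\varphi$. Then $T$ is nonempty. Apply Lemma~\ref{lem:small} with the set of all profiles as $\Sigma$. By (b) and (c), a (strict) certificate for $\varphi$ in $\K',T'$ would be one in $\K,T$. Hence $\K',T'$ is a countermodel with $2^{2^{O(m)}}$ worlds.

To refute the entailment, guess a model and a team of this size, and check deterministically that $\psi$ has a (strict) certificate and $\varphi$ has none. A candidate for a certificate is given by a profile and at most $m2^m$ positions. The number of candidates is therefore at most
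\[
2^{2^m}\cdot\big(2^{2^{O(m)}}\big)^{m2^m}=2^{2^{O(m)}},
\]
and each can be tested within the same bound.
\end{proof}

Combining Lemmas~\ref{lem:main}, \ref{lem:modalhard}, \ref{lem:dc} and~\ref{lem:modalupper} with the lower bound for $\PD$ \cite{Virtema}, we arrive at the modal dichotomy.

\begin{theorem}\label{thm:modal}
Let $L$ be $\MDL(\cC)$ or $\EMDL(\cC)$. The following hold in both semantics.
\begin{enumerate}
\item If all atoms of $\cC$ are downward closed, then validity for $L$ is $\NEXP$-complete.
\item Otherwise validity and entailment for $L$ are $\coNNEXP$-complete. Hardness holds already for formulae of modal depth one in which all but two occurrences of atoms are dependence atoms.
\end{enumerate}
\end{theorem}

\begin{corollary}
Validity and entailment for modal independence logic $\ML(\perp)$, and for $\EML(\perp)$, are $\coNNEXP$-complete.
\end{corollary}

\subsection{Modal inclusion logic}

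The countermodels above are doubly exponential because every profile has to be refuted. For inclusion atoms in lax semantics, a single descending chain of profiles suffices. The chain computes a greatest fixed point, as does the model checking algorithm of Hella et al.\ \cite{HKMV}. Since we iterate on profiles and not on teams, its length is bounded independently of the model.

\begin{lemma}\label{lem:incupper}
In lax semantics, entailment for $\EML(\subseteq)$ is in $\coNEXP$.
\end{lemma}
\begin{proof}
Let $\K$ be shallow, $\K,T\models\psi$ and $\K,T\not\models\varphi$. For an inclusion atom $\alpha$ of $\varphi$, write $w(\alpha)$ as the pair of the values of its left and right side. A profile $\sigma$ is admissible iff for every $\alpha$ and every $(a,b)\in\sigma(\alpha)$ there is an $a'$ with $(a',a)\in\sigma(\alpha)$. Order the profiles by componentwise inclusion. If $\sigma\subseteq\sigma'$, then $\xi^\sigma$ implies $\xi^{\sigma'}$ for all nodes $\xi$, so in any model every $\sigma$-path is a $\sigma'$-path.

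Let $\sigma_0$ be the greatest profile. Let $\sigma_{j+1}(\alpha)$ be the set of those $(a,b)$ for which both $(\alpha,(a,b))$ and some $(\alpha,(a',a))$ are realized by $\sigma_j$-paths of $\K,T$. Then $\sigma_{j+1}\subseteq\sigma_j$, so $\sigma_{\ell+1}=\sigma_\ell$ for some $\ell\leq 2^m$. This equation shows that $\sigma_\ell$ is admissible and that each of its pairs is realized by a $\sigma_\ell$-path. As $\varphi$ has no certificate in $\K,T$, we conclude that
\begin{equation}\label{eq:fail}
\K,T\not\models\varphi^{\sigma_\ell}.
\end{equation}

Apply Lemma~\ref{lem:small} with $\Sigma=\{\sigma_0,\dots,\sigma_\ell\}$. The model $\K'$ has $2^{O(m^2)}$ worlds, and $\K',T'\models\psi$. Suppose that $\varphi$ has a certificate $(\sigma,\Pi)$ in $\K',T'$. We show by induction that $\sigma\subseteq\sigma_j$ for all $j\leq\ell$.

This is clear for $j=0$. If $\sigma\subseteq\sigma_j$, then the paths of $\Pi$ are $\sigma_j$-paths of $\K',T'$, and by (b) they are $\sigma_j$-paths of $\K,T$. Let $(a,b)\in\sigma(\alpha)$. By admissibility some $(a',a)$ is in $\sigma(\alpha)$, and $\Pi$ realizes both $(\alpha,(a,b))$ and $(\alpha,(a',a))$. Hence $(a,b)\in\sigma_{j+1}(\alpha)$.

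It follows that $\K',T'\models\varphi^{\sigma_\ell}$. By (c) this contradicts \eqref{eq:fail}. Thus $\K',T'$ is a countermodel of exponential size. It can be guessed and verified in exponential time, because model checking for $\EML(\subseteq)$ in lax semantics is in polynomial time \cite{HKMV}.
\end{proof}

In strict semantics a world cannot serve as a witness on both sides of a disjunction. This lets inclusion atoms imitate dependence atoms.

\begin{lemma}\label{lem:strict}
In strict semantics, validity for $\MDL(\subseteq)$ reduces to validity for $\ML(\subseteq)$.
\end{lemma}
\begin{proof}
Let $\dep{\vec x_i,y_i}$, $i\leq k$, be the dependence atoms of $\varphi\in\MDL(\subseteq)$. Take fresh symbols $o,g,h_1,\dots,h_k$. With $b$ ranging over $\{0,1\}$, put
\[
\gamma_i:=\Diamond(h_i\wedge g)\ \wedge\ \bigwedge_{p\text{ in }\vec x_i}\bigvee_b\big(p=b\wedge\Box(h_i\to p=b)\big)\ \wedge\ \bigvee_b\big(y_i=b\wedge\Box((h_i\wedge\neg g)\to y_i=b)\big).
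\]
Let the translation $\xi\mapsto\xi^*$ fix literals and inclusion atoms, commute with $\wedge$ and $\vee$, and satisfy
\begin{gather*}
(\Diamond\xi)^*=\Diamond(o\wedge\xi^*),\qquad\qquad(\Box\xi)^*=\Box\big(\neg o\vee(o\wedge\xi^*)\big),\\
\dep{\vec x_i,y_i}^*=\neg\gamma_i\vee\Box(\neg h_i\vee\lambda_{i,0}\vee\lambda_{i,1}),
\end{gather*}
where $\lambda_{i,b}:=h_i\wedge(g\vee y_i=b)\wedge(h_i\vec x_i\subseteq g\vec x_i)$. We show that $\varphi$ is valid iff $\varphi^*$ is.

\smallskip
Assume that $\varphi$ is valid. Given $\K$, let $\K^-$ result from deleting all edges into worlds that falsify $o$. It suffices to show, by induction on $\xi$, that $\K^-,T\smodels\xi$ implies $\K,T\smodels\xi^*$. Only the dependence atoms need an argument.

Suppose that $w(y_i)=f(w(\vec x_i))$ for all $w\in T$. Let $T_1$ be the set of worlds of $T$ that satisfy $\gamma_i$ in $\K$, and give the others to $\neg\gamma_i$. Partition $R[T_1]$ by giving a world $v$ to $\neg h_i$ if it falsifies $h_i$, and otherwise to $\lambda_{i,b}$ with $b=f(v(\vec x_i))$. In the latter case let $w\in T_1$ be a predecessor of $v$. By $\gamma_i$ we have $v(\vec x_i)=w(\vec x_i)$, and $v$ satisfies $g\vee y_i=b$. Moreover $w$ has a successor $v'$ that satisfies $h_i\wedge g$ and has $v'(\vec x_i)=v(\vec x_i)$. This $v'$ lies in the same part as $v$, and it witnesses the inclusion atom for $v$.

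\smallskip
Assume that $\varphi^*$ is valid. Given $\K=(W,R,V)$, we build a model $\K^+$. On $W$ make $o$ true and the other fresh symbols false. For each $i$ and each $a\in W(\vec x_i)$, add one world $\kappa_{i,a}$ satisfying $h_i\wedge g\wedge\vec x_i=a$. For each $(a,b)\in W(\vec x_iy_i)$, add one world $\kappa_{i,a,b}$ satisfying $h_i\wedge\neg g\wedge\vec x_i=a\wedge y_i=b$. All other symbols are false at the new worlds. For each $i$, a world $w\in W$ with $w(\vec x_iy_i)=(a,b)$ receives the additional successors $\kappa_{i,a}$ and $\kappa_{i,a,b}$. Then every $\gamma_i$ is true throughout $W$.

It suffices to show, by induction on $\xi$, that $\K^+,T\smodels\xi^*$ implies $\K,T\smodels\xi$ for all $T\subseteq W$. Again only the dependence atoms need an argument. Suppose that $T$ satisfies $\dep{\vec x_i,y_i}^*$ but not $\dep{\vec x_i,y_i}$. Then, for some $a$, both $\kappa_{i,a,0}$ and $\kappa_{i,a,1}$ are successors of members of $T$. They must be given to $\lambda_{i,0}$ and $\lambda_{i,1}$, respectively. By the inclusion atoms, both parts contain a world satisfying $h_i\wedge g\wedge\vec x_i=a$. The only such world is $\kappa_{i,a}$, which contradicts the disjointness of the parts.
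\end{proof}

\begin{theorem}\label{thm:inc}
Validity and entailment for $\ML(\subseteq)$ and for $\EML(\subseteq)$ are $\coNEXP$-complete in lax semantics and $\coNNEXP$-complete in strict semantics.
\end{theorem}
\begin{proof}
In lax semantics, validity for $\ML(\subseteq)$ is $\coNEXP$-hard by \cite{HKMV}, and the upper bound is Lemma~\ref{lem:incupper}. In strict semantics, hardness follows from Theorem~\ref{thm:modal} and Lemma~\ref{lem:strict}, and the upper bound is Lemma~\ref{lem:modalupper}.
\end{proof}

Finally, the lower bound for lax entailment needs no modalities. Hannula \cite{Hannula} proved it for inclusion logic with propositional quantifiers, and these can be dispensed with as well.

\begin{proposition}
In lax semantics, entailment for $\PL(\subseteq)$ is $\coNEXP$-complete.
\end{proposition}
\begin{proof}
The upper bound follows from Lemma~\ref{lem:incupper} and Proposition~\ref{prop:basic}(5). For hardness, take a DQBF as in Section~\ref{sec:problems} and fresh symbols $r,e_0,e_1,z_1',\dots,z_k'$. Let $\psi$ be the conjunction of $\chi$, $\neg e_0$, $e_1$, the formulae $z_i'\leftrightarrow\neg z_i$, and all atoms $\vec u\subseteq r\vec p$ in which $\vec u$ results from $r\vec p$ by replacing one symbol with $e_0$ or $e_1$. In a nonempty team satisfying $\psi$, the tuple $r\vec p$ takes all values. Put
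\[
\varphi:=r\vee\Big((e_1\subseteq r)\wedge\big(\neg r\vee\bigvee_{i\leq k}(\vec p_iz_i'\subseteq\vec p_iz_i)\big)\Big).
\]
We show that the DQBF is true iff $\psi$ does not entail $\varphi$.

Given a solution $f_1,\dots,f_k$, let $X$ consist of all assignments $s$ with $s(e_0e_1)=01$, $s(z_i)=f_i(s(\vec p_i))$ and $s(z_i')\neq s(z_i)$ for all $i$. Then $X\models\psi$. No nonempty subteam of $X$ satisfies any $\vec p_iz_i'\subseteq\vec p_iz_i$. So a subteam satisfying the right disjunct of $\varphi$ satisfies both $\neg r$ and $e_1\subseteq r$, and is therefore empty. Since $X\not\models r$, we get $X\not\models\varphi$.

Conversely, let $X\models\psi$ and $X\not\models\varphi$, and put $Y=\{s\in X\mid s(r)=1\}$. As $X$ is nonempty, $\vec p$ takes all values in $Y$. If $s,t\in Y$ violated some $\dep{\vec p_i,z_i}$, then $(X\setminus Y)\cup\{s,t\}$ would satisfy the right disjunct of $\varphi$, and $X$ would satisfy $\varphi$. So $Y$ determines functions $f_1,\dots,f_k$. They form a solution because $Y\models\chi$.
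\end{proof}

\section{Conclusion}

We have shown that downward closure alone determines the complexity of validity for extensions of propositional and modal dependence logic by efficiently checkable atoms. With it, the problem is $\NEXP$-complete. Without it, the problem is as hard as entailment, namely $\PiTwo$-complete in the propositional case and $\coNNEXP$-complete in the modal case. By the nondeterministic time hierarchy theorem, validity is thus provably harder for modal independence logic than for modal dependence logic. For the same reason it is provably harder for modal inclusion logic in strict semantics than in lax semantics.

The dichotomy presupposes that dependence atoms are available, and lax inclusion logic shows that other complexities arise when they are not. We leave open the classification of $\PL(\cC)$ and $\ML(\cC)$ for arbitrary $\cC$. A natural first case is the logic that has only the unconditional independence atoms $\vec q\perp\vec r$.

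\end{document}
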